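\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\title{Large Deviations and Ergodic Control for\\ White-Forced Damped Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

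\begin{document}
\maketitle

\begin{abstract}
We prove the full Donsker--Varadhan large deviation principle for the damped nonlinear wave equation in a bounded domain of $\R^3$, driven by a noise which is white in time. Only a local lower bound was known for this equation. The principle holds at the process level, uniformly on bounded sets of the energy space, and the rate function is the specific relative entropy. We then identify the value of the associated ergodic control problem for every bounded continuous reward. The results apply to nonlinearities of up to cubic growth with nondegenerate noise, and to the cubic equation driven by four Brownian motions.
\end{abstract}

\section{Introduction}

We consider the long time statistics of the stochastic wave equation
\begin{equation}\label{wave}
\partial_t^2u+\gamma\,\partial_tu-\Delta u+f(u)=h+G\dot W,\qquad u|_{\partial D}=0 .
\end{equation}
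Here $D\subset\R^3$ is a bounded smooth domain, $\gamma>0$, $f$ grows at most cubically, and $GW$ is a Wiener process in $L^2(D)$. The pair $X=(u,\partial_tu)$ is a Markov process in the energy space $E=H^1_0(D)\times L^2(D)$. Our goal is a large deviation principle (LDP), as $T\to\infty$, for the occupation measure and the empirical process
\begin{equation}\label{emp}
L_T=\frac1T\int_0^T\delta_{X_t}\,dt,\qquad R_T=\frac1T\int_0^T\delta_{X_{t+\cdot}}\,dt .
\end{equation}

The classical theory \cite{DV,Wu} asks for regularizing properties of the transition semigroup. For parabolic equations with smooth noise these were replaced by an analysis of Feynman--Kac semigroups, starting with Jak\v si\'c, Nersesyan, Pillet and Shirikyan \cite{JNPS1}. We mention \cite{JNPS2} for a criterion based on controllability, with bounded noise, and \cite{NPX,WHZ} for degenerate white noise.

Much less is known in the hyperbolic case. The closest work is by Martirosyan and Nersesyan \cite{MN}. They treat (\ref{wave}) with subcubic $f$, an $H^1_0$-valued noise acting on every eigenfunction, and initial data smoother than $E$. They prove the upper bound for $L_T$, but only a \emph{local} lower bound: for a scalar observable it covers a small interval around the stationary mean. The reason is that they can handle only Feynman--Kac potentials of small oscillation. The weight produced by the potential has to be offset by a contraction, and the rate of contraction of a wave equation is limited by the damping. For \emph{bounded} coloured noise, a local LDP was proved in \cite{CLXZ}. Chen and Xiang \cite{CX} then obtained the full LDP for data in the support of the invariant measure, which in that case is compact. They describe the hyperbolic problem as largely open, and to our knowledge the full lower bound for (\ref{wave}) has remained unproved.

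We obtain it from an idea that Fuhrman, Hu and Tessitore \cite{FHT} used for ergodic BSDEs, building on \cite{BH}. Earlier work on ergodic control in infinite dimensions \cite{GM} had a similar smallness condition, on the Hamiltonian. In \cite{FHT} the control is absorbed into a Girsanov change of measure, and two initial states are compared by means of a \emph{pathwise} contraction. A pathwise property survives every absolutely continuous change of measure. The comparison is therefore uniform in the horizon, however large the control may be.

A large deviation of (\ref{wave}) is produced by a stationary law $Q$ of finite specific entropy $I(Q)$, which one may think of as a stationary control of finite mean cost. The equation is not contractive. However, under a controllability assumption, along almost every piece of trajectory it can be made contractive by a small correction of the noise. This almost sure property is inherited by $Q$. We choose the corrections \emph{after} $Q$ has been fixed, and the ergodic theorem under $Q$ shows that they succeed often enough. The outcome is Proposition \ref{comparison}: on $Q$-typical events, a small change of the initial state costs at most a factor $2$, whatever the horizon. The rate of contraction is never compared with the size of the deviation.

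Our main result (Theorems \ref{main} and \ref{appl}) is the following. Assume the standard growth and dissipativity conditions of Hypothesis \ref{hyp1}, and suppose that either
\begin{itemize}
\item[(A)] $G$ has dense range in $L^2(D)$, or
\item[(B)] $f$ is a cubic polynomial and the range of $G$ contains finitely many suitable functions, for instance $e_1,\xi_1e_1,\xi_2e_1,\xi_3e_1$, where $e_1$ is the first Dirichlet eigenfunction and $\xi$ is the space variable.
\end{itemize}
Then for every Borel set $\mathcal B$ of laws on path space, uniformly for $x$ in bounded subsets of $E$,
\[
-\inf_{\mathcal B^\circ}I\le\liminf_{T\to\infty}\frac1T\log\P^x(R_T\in\mathcal B)
\le\limsup_{T\to\infty}\frac1T\log\P^x(R_T\in\mathcal B)\le-\inf_{\overline{\mathcal B}}I .
\]
The function $I$ has compact level sets and a single zero. Case (A) contains the setting of \cite{MN}. Case (B) also covers noises acting on the first $m$ eigenfunctions, where $m$ depends only on $D$.

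Several tools come from other sources. The entropy and the reduction to ergodic laws are those of \cite{DV}, and the upper bound follows the weak convergence method \cite{DE}. Stabilization through approximate controllability of the linearized equation was developed in \cite{KNS}. Liu and Lu \cite{LL} recently proved exponential mixing for the cubic wave equation on the torus with finite rank white noise, four profiles being enough. They compensate the compact part of the linearization by a Cameron--Martin shift in a weaker norm, and Lemma \ref{local} is a version of their device. Section \ref{sec-appl} follows the same general scheme as \cite{LL}, for Dirichlet conditions. Large deviations are not among the results of \cite{LL}.

After fixing notation, we collect estimates for the state equation in Section \ref{sec-state} and prove the upper bound in Section \ref{sec-upper}. Section \ref{sec-contr} contains the comparison of initial states, and Section \ref{sec-ldp} the LDP. Section \ref{sec-control} deals with ergodic control. In the last section we check our controllability assumption in cases (A) and (B).

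\section{Notation}

The norm and scalar product of $L^2=L^2(D)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The Dirichlet eigenfunctions and eigenvalues of $-\Delta$ are $e_j$ and $\lambda_j$, with $e_1>0$. We put $\alpha=\min\{2\gamma/5,\lambda_1/(2\gamma)\}$ and $\eta=3\alpha/4$. The spaces $E=H^1_0\times L^2$ and $H=L^2\times H^{-1}$ carry the Hilbert norms
\[
|(u,v)|_E^2=\|\nabla u\|^2+\|v+\alpha u\|^2,\qquad |x|_H=|(-\Delta)^{-1/2}x|_E .
\]
By $\Pi_n$ we denote the projection of both components on the span of $e_1,\dots,e_n$. It is orthogonal in $E$ and in $H$. The constants $c,C$ may change from line to line.

Let $\cC_\ell$ be the Banach space of paths $X=(u,v)\in C([0,\ell];E)$ such that $\partial_tu=v$, with the supremum norm, and let $\cC=\cC_1$. The corresponding Polish space of paths on $[0,\infty)$ is $\Omega$. It has canonical filtration $(\cF_t)$ and shifts $\tau_tX=X_{t+\cdot}$. Events in $\cF_\ell$ are identified with Borel subsets of $\cC_\ell$. The $j$-th \emph{block} of a path is $X^{(j)}=(\tau_jX)|_{[0,1]}\in\cC$.

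The probability measures on a Polish space $S$ form the space $\cP(S)$, with the weak topology, and we write $Q(V)=\int V\,dQ$. The relative entropy $\Ent(Q|P)$ is the supremum of $Q(V)-\log P(e^V)$ over bounded continuous $V$. For measurable $V$ bounded from below, and for events $\cA$,
\begin{equation}\label{entineq}
Q(V)\le\Ent(Q|P)+\log P(e^V),\qquad Q(\cA)\log\frac1{P(\cA)}\le\Ent(Q|P)+\log2 .
\end{equation}
For these facts and for the chain rule see \cite{DE}.

\section{The state equation}\label{sec-state}

The following assumptions are in force in the whole paper.

\begin{hypothesis}\label{hyp1}
\begin{enumerate}
\item $\gamma>0$ and $h\in L^2$. The process $W$ is a cylindrical Wiener process in a separable Hilbert space $\Xi$, and $G:\Xi\to L^2$ is Hilbert--Schmidt.
\item $f\in C^1(\R)$ and, with $\Phi(s)=\int_0^sf$, for all $s\in\R$,
\[
|f'(s)|\le c(1+s^2),\qquad \Phi(s)\ge-\tfrac{\lambda_1}{8}s^2-c,\qquad sf(s)-\Phi(s)\ge-\tfrac{\lambda_1}{8}s^2-c .
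\]
\end{enumerate}
\end{hypothesis}

Examples are $\sin s$, $|s|^ps-as$ with $0<p\le2$ and $a\in\R$, and cubic polynomials with positive leading coefficient. We write (\ref{wave}) as
\begin{equation}\label{sde}
dX_t=(AX_t+F(X_t))\,dt+(0,G\,dW_t),\qquad X_0=x\in E,
\end{equation}
where $A(u,v)=(v,\Delta u-\gamma v)$ and $F(u,v)=(0,h-f(u))$. For $x=(u,v)\in D(A)$ and $p=v+\alpha u$,
\[
\langle Ax,x\rangle_E=-\alpha\|\nabla u\|^2-(\gamma-\alpha)\|p\|^2+\alpha(\gamma-\alpha)(u,p)\le-\eta|x|_E^2 .
\]
The semigroup commutes with $\Pi_n$ and $(-\Delta)^{-1/2}$. Hence $e^{tA}$ has norm at most $e^{-\eta t}$ both in $E$ and in $H$.

\begin{lemma}\label{secant}
We have $F(x')-F(x)=B(x,x')(x'-x)$, where $B(x,x')$ is a compact operator both in $E$ and in $H$. In both operator norms it depends continuously on $(x,x')\in E\times E$ and is bounded by $c(1+|x|_E^2+|x'|_E^2)$.
\end{lemma}

\begin{proof}
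Set $B(x,x')(a,b)=(0,-qa)$ with $q=\int_0^1f'(u+s(u'-u))\,ds$. Since $H_0^1\subset L^6$, the function $q\in L^3$ depends continuously on $(x,x')$ and obeys the stated bound. Multiplication by $q$ maps $H^1_0$ to $L^2$, and by duality $L^2$ to $H^{-1}$, with norm at most $c\|q\|_{L^3}$. It is compact for bounded $q$, and therefore for every $q\in L^3$.
\end{proof}

We fix $c_0$ so large that the energy $\cE(x)=|x|_E^2+2\int_D\Phi(u)+c_0$ satisfies $\cE(x)\ge1+\frac34|x|_E^2$. The energy is bounded on bounded sets.

\begin{proposition}\label{energy}
Equation (\ref{sde}) has a unique global mild solution. Its law $\P^x\in\cP(\Omega)$ satisfies, for some $\kappa>0$ and all $t,b>0$,
\begin{gather}
\E^x\cE(X_t)\le\cE(x)+c,\qquad \P^x\Big(\sup_{s\le t}\cE(X_s)\ge b\Big)\le\frac{\cE(x)+ct}{b},\label{en1}\\
\E^x\exp\Big(\kappa\int_0^t\cE(X_s)\,ds\Big)\le e^{c\,\cE(x)+ct}.\label{en2}
\end{gather}
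\end{proposition}

\begin{proof}
Since $F$ is Lipschitz on bounded sets, there is a unique maximal solution. Apply It\^o's formula to $|\Pi_nX|_E^2$, let $n\to\infty$, and use $\frac d{dt}\int_D\Phi(u)=(f(u),v)$. With $dm=2(p,G\,dW)$ we obtain
\[
d\cE\le\big[-\tfrac{3\alpha}2|X|_E^2-2\alpha(f(u),u)+2(p,h)+c\big]dt+dm\le(-\alpha\cE+c)\,dt+dm .
\]
By localization this excludes explosion and gives (\ref{en1}). Moreover $d\langle m\rangle\le c\,\cE\,dt$. So, for small $a>0$,
\[
\frac{a\alpha}2\int_0^t\cE(X_s)\,ds\le a\cE(x)+act+am_t-\frac{a^2}2\langle m\rangle_t ,
\]
and (\ref{en2}) follows.
\end{proof}

The noise can be read off from the path. For $X\in\cC_\ell$ define $N(X)\in\cC_\ell$ by
\[
N(X)_t=X_t-e^{tA}X_0-\int_0^te^{(t-s)A}F(X_s)\,ds .
\]
The map $N$ is continuous and bounded on bounded sets, and $(X_0,N(X))$ determines $X$. Under $\P^x$, $N(X)$ is the stochastic convolution, whose law does not depend on $x$. The variables $N(X^{(j)})$, $j\ge0$, are independent and have a common centred Gaussian law $\pi$ on $\cC$. Its Cameron--Martin space $\cM$ consists of the paths
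\begin{equation}\label{CM}
k_t=\int_0^te^{(t-s)A}(0,G\theta_s)\,ds,\qquad\theta\in L^2(0,1;\Xi).
\end{equation}

\begin{lemma}\label{perturb}
There is $c_1>0$ such that, with $\Theta(X)=c_1\int_0^\ell(1+|X_t|_E^2)\,dt$, the following holds. Let $X,k\in\cC_\ell$ with $k_0=0$, let $\zeta\in E$, and suppose that $b:=e^{\Theta(X)}(|\zeta|_E+|k|_{\cC_\ell})<1$. Then there is $X'\in\cC_\ell$ with $X'_0=X_0+\zeta$ and $N(X')=N(X)+k$, and $|X'-X|_{\cC_\ell}\le b$. If $k=0$, then also $|X'_\ell-X_\ell|_H\le e^{\Theta(X)}|\zeta|_H$.
\end{lemma}

\begin{proof}
The path $X'$ exists locally in time, and $Z=X'-X$ solves
\begin{equation}\label{lin}
Z_t=e^{tA}\zeta+\int_0^te^{(t-s)A}B(X_s,X'_s)Z_s\,ds+k_t .
\end{equation}
As long as $|Z_s|_E\le1$, both norms of $B(X_s,X_s')$ are at most $c_1(1+|X_s|_E^2)$. Gronwall's lemma then gives $|Z_t|_E\le b<1$, so $X'$ extends to $[0,\ell]$. The last claim is Gronwall's lemma in $H$.
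\end{proof}

In particular $x\mapsto\P^x$ is weakly continuous (the Feller property). The next lemma is our substitute for smoothing. Its proof is the energy method from the theory of attractors, see \cite{Ball,Kh}.

\begin{lemma}\label{compact}
Let $R,R'>0$, $0<s<\ell$, and let $\cK\subset\cC_\ell$ be compact. The restrictions to $[s,\ell]$ of the paths satisfying $|X_0|_E\le R$, $|X|_{\cC_\ell}\le R'$ and $N(X)\in\cK$ can be covered by finitely many balls of radius $5Re^{-\eta s}$.
\end{lemma}

\begin{proof}
Let $X^i=(u^i,v^i)$ be a sequence of such paths. Along a subsequence, $X^i_0\rightharpoonup x$ in $E$, $N(X^i)\to\omega$ in $\cC_\ell$ and, by the Arzel\`a--Ascoli theorem, $u^i\to u$ in $C([0,\ell];L^4)$. For every $t$ the sequence $f(u^i_t)$ is bounded in $L^2$, so it converges weakly to $f(u_t)$. Therefore $X^i_t\rightharpoonup X_t$ for every $t$, where $X=(u,v)\in\cC_\ell$, $X_0=x$ and $N(X)=\omega$.

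The path $Z^i=X^i-X-(N(X^i)-\omega)$ is a mild solution of $\dot Z=AZ+F(X^i)-F(X)$. Hence, uniformly in $t$,
\[
|Z^i_t|_E^2\le4R^2e^{-2\eta t}-2\int_0^te^{-2\eta(t-r)}m_i(r)\,dr+o(1),\qquad m_i=(f(u^i)-f(u),v^i-v).
\]
The functions $m_i$ are uniformly bounded, and
\[
\int_0^tm_i=\Big[\int_D\Phi(u^i)\Big]_0^t-\int_0^t(f(u^i),v)-\int_0^t(f(u),v^i-v)
\longrightarrow\Big[\int_D\Phi(u)\Big]_0^t-\int_0^t(f(u),v)=0 .
\]
This convergence is uniform in $t$ by equicontinuity. Integrating by parts, the weighted integral also tends to zero uniformly. Thus $\limsup_i\sup_{t\in[s,\ell]}|X^i_t-X_t|_E\le2Re^{-\eta s}$. It follows that no infinite sequence of restrictions is $5Re^{-\eta s}$-separated.
\end{proof}

\section{The entropy and the upper bound}\label{sec-upper}

For $\nu\in\cP(E)$ let $\P^\nu=\int\P^x\nu(dx)$. If $Q\in\cP(\Omega)$ is stationary and $\nu$ is the law of $X_0$ under $Q$, we set
\begin{equation}\label{defI}
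I_t(Q)=\Ent\big(Q|_{\cF_t}\,\big|\,\P^\nu|_{\cF_t}\big),\qquad I(Q)=\sup_{t>0}\frac{I_t(Q)}t .
\end{equation}
If $Q$ is not stationary, $I(Q)=\infty$. Thus $I(Q)=0$ exactly when $Q=\P^\nu$ for an invariant measure $\nu$. The first two statements below are classical \cite{DV}, and we include the short proofs.

\begin{lemma}\label{entropy}
\begin{enumerate}
\item[(i)] $I$ is lower semicontinuous, and $I(Q)=\lim_{t\to\infty}I_t(Q)/t$ for stationary $Q$.
\item[(ii)] If $\Sigma$ is a probability measure on the stationary laws, with barycentre $Q$, then $\int I\,d\Sigma\le I(Q)$.
\item[(iii)] $Q(\cE(X_0))\le c\,(1+I(Q))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The stationary laws form a closed set, $\Ent$ is jointly lower semicontinuous, and $\nu\mapsto\P^\nu$ is continuous. This gives the first claim. By the chain rule, $I_{t+s}$ equals $I_t$ plus the mean entropy on $\cF_s$, relative to $\P^{X_t}$, of the conditional law of $\tau_tX$ given $\cF_t$. By convexity this term does not increase if we condition on $X_t$ alone, and it then becomes $I_s$. So $I_t$ is superadditive and the limit exists.

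(ii) For a convex combination of $n$ laws, $\Ent(\sum p_iQ_i|P)\ge\sum p_i\Ent(Q_i|P)-\log n$. Apply this to the conditional laws given $X_0$, divide by $t$ and let $t\to\infty$. This proves (ii) when $\Sigma$ has finite support. In general, take increasing finite partitions generating the Borel sets of $\cP(\Omega)$, and let $b_n(Q')$ be the $\Sigma$-barycentre of the cell containing $Q'$. Then $\int I(b_n)\,d\Sigma\le I(Q)$. By martingale convergence $b_n(Q')\to Q'$ for $\Sigma$-a.e.\ $Q'$. We conclude by (i) and Fatou's lemma.

(iii) By (\ref{entineq}) and (\ref{en2}),
\[
\kappa\,Q\Big(1_{\{\cE(X_0)\le b\}}\frac1T\int_0^T\cE(X_t)\,dt\Big)\le I(Q)+\frac1T\log(1+e^{cb+cT}).
\]
Let $T\to\infty$, using Birkhoff's theorem and Fatou's lemma, and then let $b\to\infty$.
\end{proof}

For a bounded $\cF_\ell$-measurable function $V$ put $\widehat V=V-\log\E^{X_0}e^V$. Then $\E^xe^{\widehat V}=1$ for every $x$.

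\begin{lemma}\label{tight}
Let $a\in[0,\infty)$ and let $Q_j\in\cP(\Omega)$ satisfy:
\begin{enumerate}
\item[(a)] $Q_j\circ\tau_s^{-1}-Q_j\to0$ in total variation, for every $s$;
\item[(b)] $\sup_jQ_j(\cE(X_0))<\infty$;
\item[(c)] $\limsup_jQ_j(\widehat V)\le a\ell$ for every $\ell>0$ and every bounded $\cF_\ell$-measurable $V$.
\end{enumerate}
Then $(Q_j)$ is tight and every limit point satisfies $I(Q)\le a$.

The conditions hold for $Q_j=\int R_{T_j}\,dP_j$ whenever $T_j\to\infty$, $(x_j)$ is bounded in $E$, and the numbers $T_j^{-1}\Ent(P_j|\P^{x_j})$ are finite and converge to $a$.
\end{lemma}

\begin{proof}
Fix $m,r,\eps>0$. By (b) choose $R$ with $Q_j(|X_0|_E>R)\le\eps$ for all $j$. Choose $s$ with $5Re^{-\eta s}\le r$, put $\ell=s+m$, and take $b$ with $a\ell+\log2<\eps b$. By (\ref{en1}) there are $R'$ and a compact set $\cK\subset\cC_\ell$ such that the event
\[
\cA=\{|X_0|_E\le R\}\cap\{|X|_{\cC_\ell}>R'\text{ or }N(X)\notin\cK\}
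\]
satisfies $\sup_x\P^x(\cA)\le e^{-b}$. For $V=b1_\cA$ we have $\widehat V\ge b1_\cA-\log2$. So (c) gives $Q_j(\cA)\le\eps$ for large $j$. By Lemma \ref{compact} and (a), some finite union of $r$-balls of $\cC_m$ has $Q_j$-probability at least $1-3\eps$ for large $j$. After adding finitely many balls this holds for all $j$. As $m,r,\eps$ are arbitrary and $\cC_m$ is complete, $(Q_j)$ is tight.

A limit point $Q$ is stationary by (a). If $V$ is bounded, continuous and $\cF_\ell$-measurable, so is $\widehat V$. By Jensen's inequality and (c), $Q(V)-\log\P^\nu(e^V)\le Q(\widehat V)\le a\ell$. Hence $I(Q)\le a$.

In the last assertion, (a) holds because shifting $R_T$ by $s$ changes it by at most $2s/T$ in total variation. Condition (b) follows from (\ref{entineq}) and (\ref{en2}). By Jensen's inequality and the Markov property,
\[
\E^x\exp\Big(\frac1\ell\int_0^{n\ell}\widehat V(\tau_tX)\,dt\Big)\le\frac1\ell\int_0^\ell\E^x\exp\Big(\sum_{i<n}\widehat V(\tau_{s+i\ell}X)\Big)ds=1 .
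\]
So (\ref{entineq}) gives $T_jQ_j(\widehat V)/\ell\le\Ent(P_j|\P^{x_j})+\sup|\widehat V|$, which implies (c).
\end{proof}

\begin{proposition}\label{upper}
The level sets of $I$ are compact. For every closed $\mathcal B\subset\cP(\Omega)$ and $R>0$,
\[
\limsup_{T\to\infty}\frac1T\log\sup_{|x|_E\le R}\P^x(R_T\in\mathcal B)\le-\inf_{\mathcal B}I .
\]
\end{proposition}

\begin{proof}
A sequence with $I(Q_j)\le a$ satisfies (a)--(c), by Lemma \ref{entropy}(iii) and (\ref{entineq}). This proves compactness.

Suppose that the upper limit equals $-a>-\infty$ and is attained along $(x_j,T_j)$. Let $P_j$ be $\P^{x_j}$ conditioned on $\{R_{T_j}\in\mathcal B\}$. Then $T_j^{-1}\Ent(P_j|\P^{x_j})\to a$. By Lemma \ref{tight} the means of the random measures $R_{T_j}$ under $P_j$ are tight, and hence so are their laws. Let $\Sigma$ be a limit point of these laws. It is carried by the stationary elements of $\mathcal B$, and its barycentre $Q$ satisfies $I(Q)\le a$. By Lemma \ref{entropy}(ii), $\inf_{\mathcal B}I\le\int I\,d\Sigma\le a$.
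\end{proof}

\section{Contraction under a change of measure}\label{sec-contr}

For arbitrary $X,X'\in\cC$ we regard (\ref{lin}) as a linear equation for $Z$ and write
\[
Z_1=J(X,X')\zeta+\Lambda(X,X')k .
\]
By Lemma \ref{secant} and Gronwall's lemma, $J$ is continuous from $\cC\times\cC$ to $L(E)$ and to $L(H)$, and $\Lambda$ is continuous from $\cC\times\cC$ to $L(\cM,E)$. We call $X\in\cC$ \emph{regular} if $\Lambda(X,X)\cM$ is dense in $H$. The lower bound needs the following qualitative assumption.

\begin{hypothesis}\label{hyp2}
For every $x\in E$:
\begin{enumerate}
\item for every nonempty open set $O\subset E$ there is $t\ge0$ with $\P^x(X_t\in O)>0$;
\item the block $X^{(0)}$ is regular $\P^x$-a.s.
\end{enumerate}
\end{hypothesis}

Let $\cM_0$ be the image of the dual space $\cC^*$ under the covariance operator of $\pi$. It is dense in $\cM$, and for $k\in\cM_0$ the Wiener integral $k^*$ associated with $k$ is a continuous linear functional on $\cC$. We fix $\rho=e^{-\eta/2}$ and define $\beta>0$ by $e^{-2\beta}=(1+\rho)/2$.

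\begin{lemma}\label{local}
Let $X\in\cC$ be regular. There are an open neighbourhood $\cU$ of $X$, a bounded finite rank operator $K:H\to\cM_0$ and a constant $C_0>0$ with the following property. For $Y,Y'\in\cU$, the operator $S=J(Y,Y')+\Lambda(Y,Y')K$ satisfies
\[
|S\zeta|_H\le\rho|\zeta|_H,\qquad|S\zeta|_E\le\rho|\zeta|_E+C_0|\zeta|_H,\qquad\zeta\in E .
\]
\end{lemma}

\begin{proof}
We first take $Y=Y'=X$. The operators $B(X_s,X_s)$ are compact and norm continuous in $s$. So $(1-\Pi_n)B(X_s,X_s)\to0$ in norm, uniformly in $s$. By (\ref{lin}), $(1-\Pi_n)(J-e^A)\to0$ in norm. Thus $J-e^A$ is compact in $E$ and in $H$.

Approximate $J-e^A$ in $L(H)$ by a finite sum $\sum\langle\cdot,a_i\rangle_Hb_i$. Then approximate each $b_i$ in $H$ by $-\Lambda k_i$, with $k_i\in\cM_0$. Since $e^{-\eta}<\rho$, we obtain $K=\sum\langle\cdot,a_i\rangle_Hk_i$ with $|J+\Lambda K|_{L(H)}<\rho$. By compactness in $E$ there is $n$ with $|J(1-\Pi_n)|_{L(E)}<\rho$.

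Both strict inequalities persist for $Y,Y'$ near $X$, and there $J\Pi_n+\Lambda K$ is uniformly bounded from $H$ to $E$. Since $S=J(1-\Pi_n)+(J\Pi_n+\Lambda K)$, the lemma follows.
\end{proof}

The next result is the core of the paper. It plays the role of the uniform Lipschitz estimate in \cite{FHT}. For $\cA\in\cF_n$, we denote by $\cA^\eps$ the open $\eps$-neighbourhood of $\cA$ in $\cC_n$.

\begin{proposition}\label{comparison}
Assume Hypothesis \ref{hyp2}. Let $I(Q)<\infty$ and $\eps\in(0,1)$. There are $\delta>0$ and events $\Omega_n\in\cF_n$ with $Q(\Omega_n)\ge1-\eps$ such that
\[
\P^y(\cA^\eps)\ge\tfrac12\,\P^x(\cA\cap\Omega_n)
\]
for all integers $n\ge1$, all $\cA\in\cF_n$ and all $x,y\in E$ with $|x-y|_E\le\delta$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of the feedbacks.} The union of the neighbourhoods given by Lemma \ref{local} is an open set of full $\P^x$-measure, for every $x$. Since $Q\ll\P^\nu$ on $\cF_1$, it has full $Q$-measure. Countably many of the neighbourhoods cover it. Moreover $\Theta(X^{(0)})$ is $Q$-integrable, by Lemma \ref{entropy}(iii). By inner regularity we can therefore find disjoint nonempty compact sets $\Gamma_1,\dots,\Gamma_m\subset\cC$ with two properties. Each $\Gamma_i$ lies in one of the neighbourhoods, say $\cU_i$, with operator $K_i$. And, with $\Gamma=\bigcup\Gamma_i$,
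\[
Q\big(\Psi(X^{(0)})\big)\le\beta\eps/2,\qquad\text{where }\Psi=(\Theta+2\beta)1_{\cC\setminus\Gamma}.
\]
By the maximal ergodic inequality for $\tau_1$, with $Q$-probability at least $1-\eps/2$ we have, for all $j\ge0$,
\begin{equation}\label{good1}
\sum_{l\le j}\Psi(X^{(l)})\le\beta(j+1).
\end{equation}

Let $C_0$ be the largest of the $m$ constants from Lemma \ref{local}, and set
\[
|\zeta|_*=|\zeta|_E+\frac{2C_0}{1-\rho}|\zeta|_H .
\]
This is an equivalent norm on $E$, and
\begin{equation}\label{contr}
|(J(Y,Y')+\Lambda(Y,Y')K_i)\zeta|_*\le e^{-2\beta}|\zeta|_*,\qquad Y,Y'\in\cU_i .
\end{equation}

\emph{Step 2: labels.} Take $r_1>0$ such that the open $r_1$-neighbourhoods of the $\Gamma_i$ are disjoint and lie in the respective $\cU_i$. Put $d(Y)=\dist(Y,\Gamma)$. Choose $r\in(0,r_1)$ at which the distribution function of $d(X^{(0)})$ under $Q$ has a finite derivative. Then $Q(|d(X^{(0)})-r|\le s)\le Cs$ for all $s>0$. By stationarity there is $\sigma\in(0,\eps)$ such that, with $Q$-probability at least $1-\eps/2$, for all $j\ge0$,
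\begin{equation}\label{good2}
|d(X^{(j)})-r|>\sigma e^{-\beta j}.
\end{equation}
Let $\Omega_n$ be the event that (\ref{good1}) and (\ref{good2}) hold for all $j<n$. Then $Q(\Omega_n)\ge1-\eps$.

We give $Y\in\cC$ the label $i$ if $\dist(Y,\Gamma_i)<r$, and the label $0$ if $d(Y)\ge r$. We set $K_0=0$. The blocks with nonzero label form a bounded set, on which $\Theta$ and $N$ are bounded. If (\ref{good2}) holds, every block within distance $\sigma e^{-\beta j}$ of $X^{(j)}$ has the same label as $X^{(j)}$.

\emph{Step 3: a change of measure for each word.} The label of a block is not known at its starting time. We therefore fix a word $\mathbf i=(i_0,\dots,i_{n-1})\in\{0,\dots,m\}^n$ in advance. Let $[\mathbf i]\in\cF_n$ be the event that the first $n$ blocks have these labels.

Under $\P^x$ let $\omega_j=N(X^{(j)})$. Construct $X'$ block by block from $X'_0=y$, by the rule
\[
\zeta_j=X'_j-X_j,\qquad k_j=K_{i_j}\zeta_j,\qquad N(X'^{(j)})=\omega_j+k_j .
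\]
If $X'$ fails to exist on some block, the later shifts are set equal to zero. Each $k_j$ is a measurable function of $\omega_0,\dots,\omega_{j-1}$. It takes values in a fixed finite-dimensional subspace of $\cM_0$, on which we choose $k\mapsto k^*\in\cC^*$ to be linear. Put
\[
\mathcal D=\exp\Big(-\sum_{j<n}\big[k_j^*(\omega_j)+\tfrac12|k_j|_{\cM}^2\big]\Big).
\]
Apply the Cameron--Martin formula successively in $\omega_{n-1},\dots,\omega_0$. It shows that $\mathcal D\,\P^x$ is a probability under which the variables $\omega_j+k_j$ are independent with law $\pi$. Under this probability $X'$ exists a.s.\ and has law $\P^y$ on $\cF_n$.

\emph{Step 4: the pathwise estimate.} Let $X\in\Omega_n\cap[\mathbf i]$. Put $\chi_j=-2\beta$ if $i_j\ne0$, and $\chi_j=\Theta(X^{(j)})$ if $i_j=0$. Then $\chi_j\le-2\beta+\Psi(X^{(j)})$, so (\ref{good1}) gives $\sum_{l<j}\chi_l\le-\beta j$ for $j\le n$. We show by induction that, if $\delta$ is small, $X'$ exists on $[0,j]$ and
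\begin{equation}\label{induct}
|\zeta_j|_*\le\exp\Big(\sum_{l<j}\chi_l\Big)|\zeta_0|_* .
\end{equation}
Below, $C$ does not depend on $j,n,\mathbf i,x,y$ or $\delta$. Suppose that (\ref{induct}) holds for some $j<n$. Then
\[
e^{\Theta(X^{(j)})}(|\zeta_j|_E+|k_j|_\cC)\le C\delta e^{-\beta j}.
\]
Indeed, if $i_j\ne0$ then $\Theta(X^{(j)})$ is bounded. If $i_j=0$ then $k_j=0$ and the left side is at most $\exp(\sum_{l\le j}\chi_l)|\zeta_0|_*$.

Choose $\delta$ with $C\delta\le\sigma$. By Lemma \ref{perturb}, the block $X'^{(j)}$ exists and lies within $\sigma e^{-\beta j}$ of $X^{(j)}$. In particular its label is $i_j$. It follows that $|\zeta_{j+1}|_*\le e^{\chi_j}|\zeta_j|_*$, by (\ref{contr}) if $i_j\ne0$ and by Lemma \ref{perturb} if $i_j=0$. This completes the induction.

Thus on $\Omega_n\cap[\mathbf i]$ we have $X'\in[\mathbf i]$ and $|X'-X|_{\cC_n}<\eps$. Only blocks with nonzero label contribute to $\mathcal D$, and for these $\omega_j$ is bounded. Hence $|\log\mathcal D|\le C\delta\sum_je^{-\beta j}$ on this event, for $\delta\le1$. After reducing $\delta$ we have $\mathcal D\ge\frac12$ there. By Step 3,
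\[
\P^y(\cA^\eps\cap[\mathbf i])\ge\E^x\big[\mathcal D\,1_{\cA\cap\Omega_n\cap[\mathbf i]}\big]\ge\tfrac12\,\P^x(\cA\cap\Omega_n\cap[\mathbf i]).
\]
The events $[\mathbf i]$ form a partition, so it remains to sum over $\mathbf i$.
\end{proof}

\section{The large deviation principle}\label{sec-ldp}

Hypothesis \ref{hyp2} is assumed in this section. We first make its first part uniform on bounded sets.

\begin{lemma}\label{access}
For every $R>0$ and every nonempty open set $O\subset E$ there are $T_0\ge1$ and $p>0$ such that each $y$ with $|y|_E\le R$ satisfies $\P^y(X_t\in O)\ge p$ for some $t\le T_0$.
\end{lemma}

\begin{proof}
Otherwise there is a bounded sequence $y_j$ with $\P^{y_j}(X_t\in O)<1/j$ for all $t\le j$. Apply Lemma \ref{tight} with $P_j=\P^{y_j}$, $T_j=j$ and $a=0$. A limit point is $\P^\nu$ with $\nu$ invariant, and $\nu(O)=0$ because $O$ is open. Hence some $x$ satisfies $\P^x(X_t\in O)=0$ for all rational $t$. By continuity of the paths this holds for all $t$, contrary to Hypothesis \ref{hyp2}.
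\end{proof}

For a bounded Lipschitz map $V:\cC_\ell\to\R^d$ and $T>\ell$, we define the $\cF_T$-measurable average
\[
M_T=\frac1T\int_0^{T-\ell}V(\tau_tX)\,dt .
\]

\begin{proposition}\label{ergodic}
Let $Q$ be ergodic with $I(Q)<\infty$, let $V$ be as above, and let $\eps\in(0,1)$. There is $R_0$ with the following property. For every $R$ there is $c_R>0$ such that, for all large $T$,
\[
\inf_{|y|_E\le R}\P^y\big(|M_T-Q(V)|<\eps,\ |X_T|_E\le R_0\big)\ge c_R\exp\Big(-\frac{T\,I(Q)}{1-\eps}\Big).
\]
\end{proposition}

\begin{proof}
Take $\delta$ and $\Omega_n$ from Proposition \ref{comparison}, applied with $\eps/(4+4\,\mathrm{Lip}\,V)$ in place of $\eps$. Let $\nu$ be the marginal of $Q$, and let $\cK\subset E$ be compact with $\nu(\cK)\ge1-\eps/4$. For $s>\ell$ put $n=\lceil s\rceil$ and
\[
\cA_s=\{X_0\in\cK,\ X_s\in\cK,\ |M_s-Q(V)|<\eps/4\}.
\]
By the ergodic theorem, $Q(\cA_s\cap\Omega_n)\ge1-\eps$ for large $s$. By (\ref{entineq}),
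\[
\P^\nu(\cA_s\cap\Omega_n)\ge b_s:=\exp\Big(-\frac{nI(Q)+\log2}{1-\eps}\Big).
\]
So there is $x_s\in\cK$ with $\P^{x_s}(\cA_s\cap\Omega_n)\ge b_s$. Proposition \ref{comparison} now gives
\begin{equation}\label{near}
\P^z\big(|M_s-Q(V)|<\eps/2,\ \dist(X_s,\cK)<1\big)\ge b_s/2\qquad\text{if }|z-x_s|_E\le\delta .
\end{equation}

By (\ref{en1}) there is $R_0$ such that $\P^z(|X_t|_E\le R_0)\ge\frac12$ for all $t$ and all $z$ with $\dist(z,\cK)<1$. Cover $\cK$ by finitely many open balls of radius $\delta/2$. Given $R$, take $T_0$ and $p$ for which Lemma \ref{access} holds for all these balls.

Let $s=T-T_0$ and $|y|_E\le R$. At some deterministic time $t\le T_0$, the process started at $y$ is within $\delta$ of $x_s$ with probability at least $p$. We use (\ref{near}) on $[t,t+s]$ and the choice of $R_0$ on $[t+s,T]$. Note that $|M_T-M_s\circ\tau_t|\le2T_0\sup|V|/T<\eps/2$ for large $T$. By the Markov property, the probability in the statement is at least $p\,b_s/4$. Since $n\le T$, this is the required bound.
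\end{proof}

\begin{theorem}\label{main}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}. The function $I$ in (\ref{defI}) has compact level sets, and for every Borel set $\mathcal B\subset\cP(\Omega)$ and every $R>0$,
\begin{align*}
\liminf_{T\to\infty}\frac1T\log\inf_{|x|_E\le R}\P^x(R_T\in\mathcal B)&\ge-\inf_{\mathcal B^\circ}I,\\
\limsup_{T\to\infty}\frac1T\log\sup_{|x|_E\le R}\P^x(R_T\in\mathcal B)&\le-\inf_{\overline{\mathcal B}}I .
\end{align*}
The same bounds hold for $L_T$ in $\cP(E)$, with the rate function
\[
\bar I(\nu)=\inf\{I(Q):Q\circ X_0^{-1}=\nu\},
\]
which also has compact level sets. Equation (\ref{sde}) has a unique invariant measure $\mu$. The only zero of $I$ is $\P^\mu$, and the only zero of $\bar I$ is $\mu$.
\end{theorem}

\begin{proof}
Compactness and the upper bound are Proposition \ref{upper}. For the lower bound, let $Q\in\mathcal B^\circ$ with $I(Q)<\infty$. There is a bounded Lipschitz map $V:\cC_\ell\to\R^d$ such that, for all small $\eps$,
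\[
\{Q':|Q'(V)-Q(V)|<3\eps\}\subset\mathcal B .
\]
Let $\Sigma$ be the ergodic decomposition of $Q$. By Lemma \ref{entropy}(ii), $\int I\,d\Sigma\le I(Q)$. The law of large numbers for a sample from $\Sigma$ yields ergodic laws $Q_1,\dots,Q_n$ with
\[
\Big|\frac1n\sum_iQ_i(V)-Q(V)\Big|<\eps,\qquad\frac1n\sum_iI(Q_i)\le I(Q)+\eps .
\]
We may suppose that $R$ exceeds the $n$ radii $R_0$ given by Proposition \ref{ergodic}. Divide $[0,T]$ into $n$ equal intervals, and apply that proposition with $Q_i$ on the $i$-th one. The mean of the $n$ corresponding averages differs from $R_T(V)$ by at most $n\ell\sup|V|/T$. By the Markov property, for large $T$ and $|x|_E\le R$,
\[
\P^x(R_T\in\mathcal B)\ge c\,\exp\Big(-T\,\frac{I(Q)+\eps}{1-\eps}\Big),
\]
with $c>0$ independent of $T$ and $x$. Letting $T\to\infty$ and then $\eps\to0$ proves the lower bound. The statements on $L_T$ follow because $Q\mapsto Q\circ X_0^{-1}$ is continuous.

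By Lemma \ref{tight} with $a=0$, the function $I$ has a zero. By Lemma \ref{entropy}(ii), every zero is a mixture of ergodic zeros. Let $Q$ and $Q'=\P^{\nu'}$ be two ergodic zeros. Apply Proposition \ref{ergodic} to $Q$ and integrate in $y$ with respect to $\nu'$. This gives $\liminf_TQ'(|M_T-Q(V)|<\eps)>0$ for all $V$ and $\eps$. Since $M_T\to Q'(V)$ $Q'$-a.s., we get $Q=Q'$. The claim on $\bar I$ follows because the infimum defining it is attained when finite.
\end{proof}

\section{Ergodic control with quadratic cost}\label{sec-control}

A control is a predictable $\Xi$-valued process $\theta$ with $\E\int_0^T|\theta_t|^2dt<\infty$. Let $X^{x,\theta}$ solve (\ref{sde}) with $dW_t+\theta_t\,dt$ in place of $dW_t$. For a bounded continuous reward $V:E\to\R$, the value over the horizon $T$ is
\[
v_T(x)=\sup_\theta\E\int_0^T\Big[V(X^{x,\theta}_t)-\frac12|\theta_t|^2\Big]dt .
\]

\begin{corollary}\label{control}
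Under Hypotheses \ref{hyp1} and \ref{hyp2}, uniformly for $x$ in bounded subsets of $E$,
\[
\lim_{T\to\infty}\frac{v_T(x)}T=\lim_{T\to\infty}\frac1T\log\E^x\exp\int_0^TV(X_t)\,dt=\max_{\nu\in\cP(E)}\big[\nu(V)-\bar I(\nu)\big].
\]
\end{corollary}

\begin{proof}
The variational formula of \cite{BD} states that, for a bounded Borel functional $\phi$ of the Wiener path on $[0,T]$,
\[
\log\E e^{\phi(W)}=\sup_\theta\E\Big[\phi\Big(W+\int_0^\cdot\theta\Big)-\frac12\int_0^T|\theta|^2\Big].
\]
Hence $v_T(x)=\log\E^xe^{TL_T(V)}$. By Theorem \ref{main}, the laws of $L_T$ under $\P^{x_T}$ satisfy the LDP for any bounded family $(x_T)$. Varadhan's lemma gives the limit.
\end{proof}

\begin{remark}
In \cite{MN} the second limit is obtained for potentials of small oscillation. It plays the role of the constant $\lambda$ in the ergodic BSDE of \cite{FHT} with Hamiltonian $V(x)+\frac12|z|^2$. We do not construct the other unknowns of that equation, which correspond to an eigenfunction of the Feynman--Kac semigroup.
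\end{remark}

\section{Application to nondegenerate and to finite rank noise}\label{sec-appl}

Let $\cG$ be the closure in $L^2$ of the range of $G$. Let $\cS$ be the space of functions in $C^\infty(\overline D)$ that vanish on $\partial D$.

\begin{hypothesis}\label{hyp3}
One of the following holds.
\begin{enumerate}
\item[(A)] $\cG=L^2$.
\item[(B)] $f$ is a cubic polynomial with leading coefficient $a_3>0$, and there are $g_1,\dots,g_m\in\cG\cap\cS$ such that $g_1>0$ in $D$ and $(g_1,\dots,g_m):D\to\R^m$ is injective.
\end{enumerate}
\end{hypothesis}

In case (B), the products of an odd number of the $g_j$ span a dense subspace of $L^2$. Indeed, the algebra generated by the functions $g_jg_k$ separates the points of $D$ and vanishes at none of them. By the Stone--Weierstrass theorem it is dense in $C_0(D)$, and $g_1C_0(D)$ is dense in $L^2$.

We begin with irreducibility. The proof is a saturation argument in the manner of \cite{AS,GHM}. For wave equations on the torus and on compact manifolds see \cite{LL,BDP}; the second of these also relies on a Stone--Weierstrass argument.

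\begin{lemma}\label{irred}
Hypothesis \ref{hyp3} implies point 1 of Hypothesis \ref{hyp2}.
\end{lemma}

\begin{proof}
Fix $x$. Let $\cR$ be the set of $y$ such that every neighbourhood $O$ of $y$ satisfies $\P^x(X_t\in O)>0$ for some $t$. It is closed and contains $x$. If a solution of the deterministic equation $\dot X=AX+F(X)+(0,G\theta)$, with $\theta$ square integrable, starts in $\cR$, then it stays in $\cR$. This follows from the Markov property and Lemma \ref{perturb}, because Cameron--Martin paths belong to the support of the stochastic convolution. The set
\[
\cT=\{z\in E:\cR+sz\subset\cR\text{ for all }s\in\R\}
\]
is a closed subspace, and it suffices to show that $\cT=E$.

We use an immediate consequence of Duhamel's formula. Suppose that
\[
\dot Y=AY+\delta^{-1}z+r_\delta(Y),\qquad Y_0=y,
\]
where $r_\delta$ is Lipschitz on bounded sets and $\delta r_\delta\to0$ uniformly on bounded sets. Then $Y$ exists on $[0,\delta]$ for small $\delta$, and $Y_\delta\to y+z$ as $\delta\to0$. We apply this three times, with $y\in\cR$.

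First, the constant control $\theta/\delta$ shows that $(0,G\theta)\in\cT$. Hence $\{0\}\times\cG\subset\cT$.

Second, let $g\in\cS$ and $z=(0,g)\in\cT$. Let $X$ be the uncontrolled solution from $y+z/\delta$, and put $Y=X-z/\delta$. Then $Y$ takes values in $\cR$. As $F$ depends only on the first component, $\dot Y=AY+\delta^{-1}Az+F(Y)$. Hence $Az=(g,-\gamma g)\in\cT$, and so $(g,0)\in\cT$.

Third, in case (B), let $g\in\cS$ and $z=(g,0)\in\cT$. Start $X$ from $y+\delta^{-1/3}z$ and put $Y=X-\delta^{-1/3}z$. Then $\dot Y=AY-\delta^{-1}(0,a_3g^3)+O(\delta^{-2/3})$ on bounded sets. Applying this to all real multiples of $g$, we get $(0,g^3)\in\cT$. By the second step and polarization, the space $\{g\in\cS:(0,g)\in\cT\}$ is closed under triple products. It contains the $g_j$, so it is dense in $L^2$.

In both cases $\{0\}\times L^2\subset\cT$. The second step then gives $\cS\times\{0\}\subset\cT$, and so $\cT=E$.
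\end{proof}

For regularity we use the roughness of the Wiener path to separate terms in the adjoint equation, as in \cite{MP,LL}. Because density is required only in $H$, the adjoint state has finite energy.

\begin{lemma}\label{dense}
Hypothesis \ref{hyp3} implies point 2 of Hypothesis \ref{hyp2}.
\end{lemma}

\begin{proof}
Let $w=GW$. Over disjoint intervals, the normalized increments $(t-s)^{-1/2}(w_t-w_s)$ are independent and have a common Gaussian law with support $\cG$. So, almost surely, for every interval with rational endpoints, the normalized increments over its subintervals are dense in $\cG$. Fix such a path and the corresponding solution $X=(u,v)$ on $[0,1]$.

\emph{Step 1: the adjoint equation.} Every continuous linear functional on $H$ has the form $(a,b)\mapsto\langle b,\varphi^0\rangle+(a,\gamma\varphi^0-\varphi^1)$ with $(\varphi^0,\varphi^1)\in E$. Suppose that it vanishes on $\Lambda(X,X)\cM$. Let $(\varphi,\dot\varphi)\in\cC$ solve
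\[
\ddot\varphi-\gamma\dot\varphi-\Delta\varphi+f'(u)\varphi=0,\qquad(\varphi,\dot\varphi)(1)=(\varphi^0,\varphi^1).
\]
For $k$ as in (\ref{CM}), $\Lambda(X,X)k=(a,\dot a)(1)$, where $\ddot a+\gamma\dot a-\Delta a+f'(u)a=G\theta$ with zero initial data. We have
\[
\frac d{dt}\big[(\dot a,\varphi)+(a,\gamma\varphi-\dot\varphi)\big]=(G\theta,\varphi).
\]
Since $\theta$ is arbitrary, $\varphi_t\perp\cG$ for all $t$. We must show that $\varphi=0$. In case (A) this is now clear, so we assume (B).

\emph{Step 2: a H\"older estimate.} Call $\psi:[0,1]\to L^2$ \emph{admissible} if it is $\frac12$-H\"older and, for all $t$ and all $\lambda\ge1$, there is $\psi_t^\lambda\in H^1_0$ with
\[
\|\psi_t-\psi^\lambda_t\|\le C/\lambda,\qquad\|\nabla\psi^\lambda_t\|\le C\lambda .
\]
Let $b$ be a path that is bounded in $L^2$ and Lipschitz in $H^{-1}$. Then $|(b_t-b_s,\psi_s)|\le C(\lambda|t-s|+1/\lambda)$. Taking $\lambda=|t-s|^{-1/2}$, we see that $t\mapsto(b_t,\psi_t)$ is $\frac12$-H\"older. By the equations, this applies to $b=\dot\varphi$ and to $b=v-w$.

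A fixed function in $C^\infty(\overline D)$ is admissible: it suffices to cut it off in a boundary layer of width $\lambda^{-2}$. The path $\psi=gP(u,\varphi)$ is also admissible, for $g\in\cS$ and $P$ a polynomial of degree at most $2$. Indeed, $u$ and $\varphi$ are Lipschitz in $L^2$ and bounded in $L^6$, hence $\frac12$-H\"older in $L^3$. So $\psi$ is $\frac12$-H\"older in $L^2$. Define $\psi^\lambda$ by truncating $u$ and $\varphi$ at the levels $\pm\lambda$. Then $\|\nabla\psi^\lambda\|\le C\lambda$ and $|\psi-\psi^\lambda|\le C(|u|+|\varphi|)^3/\lambda$, which gives the required bound in $L^2$.

\emph{Step 3: separation.} We claim that, for admissible $\psi$ and $\psi'$,
\begin{equation}\label{sep}
(\dot\varphi,\psi)+(v,\psi')\equiv0\quad\Longrightarrow\quad\psi'_t\perp\cG\ \text{ for all }t .
\end{equation}
By Step 2, the identity on the left implies that $(w,\psi')$ is $\frac12$-H\"older. Hence $|(w_t-w_s,\psi'_s)|\le C|t-s|^{1/2}$. If the conclusion failed, there would be $g\in\cG$ and an interval with rational endpoints on which $(g,\psi'_s)\ge1$. For every $n$, some normalized increment in this interval lies within distance $1$ of $ng$. This gives $n-\sup\|\psi'\|\le C$ for all $n$, which is impossible.

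\emph{Step 4: products.} Suppose that $g\in\cS$ and $(\varphi,g)\equiv0$. Differentiating twice and using the equation for $\varphi$, we get $(\varphi,-\Delta g+f'(u)g)\equiv0$. Since $u$ and $\varphi$ are $C^1$ in $L^2$ and continuous in $L^6$, we may differentiate once more:
\[
(\dot\varphi,-\Delta g+f'(u)g)+(v,f''(u)\varphi g)\equiv0 .
\]
By (\ref{sep}), $(\varphi,f''(u)gg_j)\equiv0$ for every $j$. Differentiating this identity gives
\[
(\dot\varphi,f''(u)gg_j)+(v,6a_3\varphi gg_j)\equiv0 .
\]
By (\ref{sep}) again, $(\varphi,gg_jg_k)\equiv0$ for all $j,k$. Starting from $g_1,\dots,g_m$, we find that $\varphi_t$ is orthogonal to all odd products. Therefore $\varphi=0$.
\end{proof}

The two lemmas give our final result.

\begin{theorem}\label{appl}
Under Hypotheses \ref{hyp1} and \ref{hyp3}, all the conclusions of Theorem \ref{main} and Corollary \ref{control} hold for equation (\ref{wave}).
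\end{theorem}

For instance, let $GW=\sum_jb_je_jW^j$, with independent Brownian motions $W^j$ and $\sum b_j^2<\infty$. If no $b_j$ vanishes, we are in case (A). This gives the full LDP for the equations of \cite{MN}, from every initial state of finite energy. Case (B) gives it for
\[
\partial_t^2u+\gamma\,\partial_tu-\Delta u+u^3-au=h+e_1(\xi)\Big(\dot W^0+\sum_{i=1}^3\xi_i\dot W^i\Big),
\]
in every bounded smooth domain and for all $\gamma>0$, $a\in\R$ and $h\in L^2$.

\begin{remark}
In case (B) one can also take $g_j=e_j$ for $j\le m$, with $m$ depending only on $D$. By Hopf's lemma, the map $g\mapsto g/e_1$ is continuous from the domain of the squared Dirichlet Laplacian, which embeds in $C^2(\overline D)$, to $C^1(\overline D)$. This domain contains $C_c^\infty(D)$, as well as functions with any prescribed smooth normal derivative. So these quotients, together with $e_1$, separate the points and the tangent vectors of $\overline D$. By density the same is true of $e_1$ and the functions $e_j/e_1$. By compactness, finitely many of them define an injective immersion of $\overline D$. Hence $(e_1,\dots,e_m)$ is injective on $D$ for some $m$.
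\end{remark}

\end{document}
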